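# On the heat equation with nonlinearity and arbitrarily large singular potential on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation in $\mathbb R^n_+$ with a boundary nonlinearity of order $\rho$ and a critical anisotropic boundary potential having finitely or infinitely many poles. Above the optimal constant of Kato's inequality the linear problem has no positive solutions. We prove that the Cauchy problem is nevertheless solvable: for every such potential, whatever its size, and every $1<\rho<\frac n{n-2}$, each $H^1$ datum gives rise to a real solution. For $\frac{n-1}{n-2}<\rho<\frac n{n-2}$ outside a discrete set, we characterize the potentials for which small data and sources give small global solutions. The condition always holds for one pole, where we also obtain self-similar and symmetric solutions. Uniqueness fails above the Kato constant, and the global result fails for $\rho>\frac n{n-2}$. The same theorems hold for inverse-square potentials in $\mathbb R^n$.

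## 1. Introduction

Let $n\ge3$. Baras and Goldstein [3] proved that
$$\partial_tu=\Delta u+\lambda|x|^{-2}u\tag{1.1}$$
has positive solutions if $\lambda\le(n-2)^2/4$, and has none on any time interval if $\lambda$ is larger. Ishige and Ishiwata [10] found the same alternative in the half-space, with the potential $\lambda/|x|$ placed on the boundary. There the dividing value is the optimal constant $\lambda_*=2\Gamma(\frac n4)^2/\Gamma(\frac{n-2}4)^2$ of Kato's inequality. Existence theories for critical potentials usually stop at these constants.

We consider the problem
$$\partial_tu=\Delta u\ \text{ in }\mathbb R^n_+,\qquad \partial_nu=Vu+h(u)\ \text{ on }\partial\mathbb R^n_+,\qquad u(\cdot,0)=u_0,\tag{1.2}$$
where $\partial_n=-\partial_{x_n}$. The real function $h$ satisfies, for some $\rho>1$,
$$h(0)=0,\qquad |h(a)-h(a')|\le C|a-a'|\big(|a|^{\rho-1}+|a'|^{\rho-1}\big).\tag{1.3}$$
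The potential is
$$V=\sum_iV_i,\qquad V_i(x)=\frac{1}{|x-x^i|}\,v_i\Big(\frac{x-x^i}{|x-x^i|}\Big),\qquad\sum_i\|v_i\|_\infty<\infty,\tag{1.4}$$
with distinct poles $x^i\in\partial\mathbb R^n_+$ and real profiles $v_i\in C(\mathbb S^{n-2})$. With $G$ denoting the Neumann heat kernel, we work with the integral equation
$$u(\mathbf x,t)=\int_{\mathbb R^n_+}G(\mathbf x,\mathbf y,t)u_0(\mathbf y)\,d\mathbf y+\int_0^t\!\!\int_{\partial\mathbb R^n_+}G(\mathbf x,y,t-s)\,[Vu+h(u)](y,s)\,dy\,ds.\tag{1.5}$$

De Almeida, Ferreira and Precioso [2] studied global, self-similar and symmetric solutions of (1.5) when $u_0$ and $V$ are both small in weak Lebesgue norms. Our goal is to remove every restriction on the size of $V$. We show that, for energy-subcritical nonlinearities, the Kato constant is not a threshold for existence. The solutions above it are real and satisfy (1.5) with $Vu$ locally integrable, so no source is concentrated at the poles. They are not unique, and in general they change sign.

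The mechanism is as follows. Near a pole above the threshold, the offending homogeneous solutions behave like $r^{-(n-2)/2}\cos(\mu\log r+c)$. They solve the equation across the pole. Exactly when $\rho<\frac n{n-2}$, they are also less singular than the scale-invariant profile $r^{-1/(\rho-1)}$. None of them has to be discarded, and the resulting freedom can be used to cancel the growing modes. Accordingly, we replace the Neumann series in $V$ by a causal right inverse of the linear part of (1.5).

We now describe earlier work. Cabré and Martel [5] extended the nonexistence of positive solutions to general potentials. Multipolar anisotropic potentials have been treated through positivity of the quadratic form [7] or through smallness [8], and [11] gives heat kernel bounds for nonnegative operators. Above the threshold, Vázquez and Zuazua [17] solved (1.1) for data orthogonal to the low spherical harmonics. Galaktionov [9] studied the divergence of regularized problems without sign assumptions. Closest to our point of view are the complex boundary conditions at the pole introduced by Nelson [15] and analysed in [6, 14]. Taking real parts of the resulting semigroups already solves the linear equation (1.1) with its single isotropic pole.

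Three tools are borrowed. Choosing a weight that makes an operator with oscillatory indicial roots surjective is an idea from elliptic gluing, as in Mazzeo and Pacard [13]. The change of Bessel order in Lemma 4.3 is the classical Darboux transformation. Section 4.5 uses a Wiener algebra argument in the tradition of Bochner and Phillips [4].

To our knowledge, the new points are solvability for arbitrary data above the threshold in the presence of a nonlinearity, anisotropy and infinitely many poles, and the criterion for global solvability. Our global results exclude a discrete set of exponents. We also do not determine which configurations of several large poles satisfy the criterion.

Section 2 collects preliminaries, Section 3 states the results, and Section 4 contains the proofs.

## 2. Preliminaries

Throughout,
$$d=n-1,\qquad\gamma=\frac{n-2}2,\qquad\beta=\frac1{\rho-1}.$$
Points of $\partial\mathbb R^n_+=\mathbb R^d$ are written $x,y$, and points of the half-space are written $\mathbf x=(x,x_n)$.

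**Morrey spaces.** Given $0<b<n-2$, fix $\tau$ with $b+1<\tau<d$. For $0<\lambda<\tau$, let $\mathcal M_\lambda$ be the space of functions on $\mathbb R^d\times\mathbb R$ with finite norm
$$\|f\|_\lambda=\sup_{x_0,t_0,r}r^\lambda\Big(\frac1{|Q_r|}\int_{Q_r(x_0,t_0)}|f|^{\tau/\lambda}\Big)^{\lambda/\tau},$$
where $Q_r(x_0,t_0)=B(x_0,r)\times(t_0-r^2,t_0+r^2)$. Since $\tau<d$, we have $|x|^{-\lambda}\in\mathcal M_\lambda$. By Hölder's inequality,
$$\|f_1f_2\|_{\lambda+\mu}\le\|f_1\|_\lambda\|f_2\|_\mu,\qquad\||f|^\rho\|_{\lambda\rho}=\|f\|_\lambda^\rho,\qquad\|W\|_1\le C\|W\|_{L^{d,\infty}},\tag{2.1}$$
where $W$ is independent of $t$. The parabolic form of Adams' inequality (see [1] and [12, Chapter 5]) reads
$$\big\|(|x|+|t|^{1/2})^{\alpha-n-1}*f\big\|_{\lambda-\alpha}\le C\|f\|_\lambda,\qquad0<\alpha<\lambda<\tau.\tag{2.2}$$

**The angular spectrum.** Let $S$ be the upper unit half-sphere and $\Sigma=\partial S=\mathbb S^{n-2}$. For a real $v\in C(\Sigma)$, the form
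$$\int_S\big(|\nabla\psi|^2+\gamma^2\psi^2\big)-\int_\Sigma v\psi^2,\qquad\psi\in H^1(S),$$
has real orthonormal eigenfunctions $\psi_k$ with eigenvalues $\nu_1^2\le\nu_2^2\le\dots\to\infty$. We choose $\nu_k=\nu_k(v)$ in $[0,\infty)\cup i(0,\infty)$. Kato's inequality holds for the corresponding potential exactly when $\nu_1^2\ge0$. We call the pole *supercritical* if $\nu_1^2<0$. For $v\equiv\lambda$ this means $\lambda>\lambda_*$.

Put $\langle k\rangle=1+|\nu_k|$. By interpolation,
$$\Big\|\sum c_k\psi_k\Big\|_{H^s(S)}^2\asymp\sum\langle k\rangle^{2s}|c_k|^2,\qquad0\le s\le1.\tag{2.3}$$
For $s>1/2$, restriction to the parallels of $S$ near $\Sigma$ is bounded from $H^s(S)$ to $L^2$ and continuous up to $\Sigma$.

**Bessel kernels.** Let $L_\nu=\partial_t-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ on $(0,\infty)\times\mathbb R$. For $\operatorname{Re}\nu>0$, a fundamental solution with respect to $\varrho\,d\varrho$ is
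$$p_\nu(r,\varrho,t)=\frac1{2t}e^{-(r^2+\varrho^2)/4t}I_\nu\Big(\frac{r\varrho}{2t}\Big).$$
This is classical for real $\nu$ and extends by analytic continuation. The time integral of $p_\nu$ is $(2\nu)^{-1}\min(r/\varrho,\varrho/r)^\nu$. Hence, for real $\nu>|\delta|$,
$$\int_0^\infty\!\!\int_0^\infty p_\nu(r,\varrho,s)\,\varrho^{-\delta-1}\,d\varrho\,ds=\frac{r^{-\delta}}{\nu^2-\delta^2}.\tag{2.4}$$
For $\zeta>0$, the function $I_\nu(\zeta)$ decreases in $\nu\ge0$, and (see [16])
$$2\nu I_\nu=\zeta(I_{\nu-1}-I_{\nu+1}),\qquad|I_\nu(\zeta)|\le C_\nu I_{\operatorname{Re}\nu}(\zeta)\le C'_\nu\,\zeta^{-1/2}e^\zeta.\tag{2.5}$$

## 3. Functional setting and results

Let $g(x,t)=2(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$, and $g=0$ for $t\le0$. Put
$$\mathcal Hf=g*f,\qquad\mathcal T_Wu=\mathcal H(Wu).$$
Let $u_L$ be the boundary value of the first term on the right of (1.5), extended by zero to $t<0$. Set $Y=\mathcal M_b$. For $0<T\le\infty$, let $Y_T$ consist of the elements of $Y$ that vanish for $t\notin(0,T)$.

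A *solution on $(0,T)$* is a real $u\in Y_T$ such that
$$u=u_L+\mathcal T_Vu+\mathcal Hh(u)\qquad\text{for }0<t<T.\tag{3.1}$$
Formula (1.5) extends $u$ to the half-space, where it is smooth. By Fubini's theorem it solves (1.2) in the sense of distributions, including across the poles. The norm of $Y$ is invariant under the scaling of (1.2) when $b=\beta$.

We call $b$ *regular for $v$* if
$$\gamma<b<n-2\qquad\text{and}\qquad b-\gamma-\operatorname{Re}\nu_k(v)\notin\{0,2,4,\dots\}\ \text{ for all }k.$$
We call it *regular for $V$* if it is regular for every $v_i$ and for $v_\infty=\sum v_i$. If there are infinitely many poles, then $\nu_1(v_i)\to\gamma$. Hence the exceptional values of $b$ never accumulate in $[\gamma,n-2)$.

### 3.1 Existence and self-similarity

**Theorem 3.1.** *Let $V$ be any potential (1.4), and let $1<\rho<\frac n{n-2}$. Let $b\le\beta$ be regular for $V$, and let $u_0\in L^{n/b,\infty}(\mathbb R^n_+)$.*

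*(A) If $b<\beta$, there is a solution on some interval $(0,T)$, where $T$ depends on $u_0$ only through its norm. In particular, every $u_0\in H^1(\mathbb R^n_+)$ gives rise to a solution.*

*(B) Given any finite $T$, there is a solution on $(0,T)$ whenever the norm of $u_0$ is small enough. If $h=0$, no smallness is needed.*

*(C) These solutions can be chosen to depend Lipschitz continuously on $u_0$, with $\|u\|_b\le C\|u_0\|_{L^{n/b,\infty}}$.*

For global results we take
$$\frac{n-1}{n-2}<\rho<\frac n{n-2},\qquad b=\beta,\qquad p=n(\rho-1).\tag{3.2}$$
The lower bound on $\rho$ is the one assumed in [2].

**Theorem 3.2.** *Assume (3.2). Let $V=v(x/|x|)|x|^{-1}+W$, where $v\in C(\Sigma)$ has any size and $\beta$ is regular for $v$.*

*(A) If $\|W\|_{L^{d,\infty}}$ and $\|u_0\|_{L^{p,\infty}}$ are small, there is a global solution. It depends Lipschitz continuously on $u_0$ and satisfies $\|u\|_\beta\le C\|u_0\|_{L^{p,\infty}}$.*

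*(B) For $W=0$, this solution has the following properties.*

- *If $u_0$ and $h$ are positively homogeneous of degrees $-\beta$ and $\rho$, then $u(\mathbf x,t)=\lambda^\beta u(\lambda\mathbf x,\lambda^2t)$ for all $\lambda>0$.*
- *If an orthogonal map of $\mathbb R^d$ preserves $v$ and $u_0$, then it preserves $u$. For odd $h$, antisymmetry of $u_0$ is inherited in the same way.*
- *If $|u_0|\le\varepsilon|\mathbf x|^{-\beta}$ with $\varepsilon$ small, then $|u|\le C\varepsilon|\mathbf x|^{-\beta}$.*

**Remark.** In [2] the boundary trace is measured in $L^{q,\infty}$ with $q=(n-1)(\rho-1)<p$. A sum of $N$ distant bumps along the boundary has norm of order $N^{1/p}$, while its trace at time one has norm of order $N^{1/q}$. So the trace estimate used there does not hold for all $u_0\in L^{p,\infty}$, which is why we use Morrey norms. Under the pointwise bound in (B), the solution is also bounded in the norm of [2].

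### 3.2 Global solvability with many poles

For $\operatorname{Re}z\ge0$, put
$$g_z(x)=\int_0^\infty e^{-zt}g(x,t)\,dt,\qquad X_z=\{\xi=\xi(x):\ e^{zt}\xi\,1_{\{t<0\}}\in Y\},$$
and give $X_z$ the induced norm. A *hidden state at $z$* is a function $\phi\ne0$ on $\mathbb R^d$ such that
$$\phi\xi\in L^1\ \text{ for all }\xi\in X_z,\qquad\phi=V\,(g_z*\phi).$$
Its extension
$$\Phi(\mathbf y)=\int_0^\infty\!\!\int_{\mathbb R^d} e^{-zt}G(x,\mathbf y,t)\phi(x)\,dx\,dt$$
solves $\Delta\Phi=z\Phi$ with $\partial_n\Phi=V\Phi$. Informally, it is a nondecaying mode that is too regular at the poles to be influenced from them.

**Theorem 3.3.** *Assume (3.2). Let $V$ be any potential (1.4) for which $\beta$ is regular. The following are equivalent.*

*(i) There are $\varepsilon,C>0$ with this property. Whenever $f\in\mathcal M_{\beta+1}$ is real, vanishes for $t<0$, and $\|u_0\|_{L^{p,\infty}}+\|f\|_{\beta+1}\le\varepsilon$, the problem with boundary condition $\partial_nu=Vu+h(u)+f$ has a global solution with*
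$$\|u\|_\beta\le C\big(\|u_0\|_{L^{p,\infty}}+\|f\|_{\beta+1}\big).$$

*(ii) There is no hidden state at any $z$ with $\operatorname{Re}z\ge0$.*

*If there is a hidden state with $\operatorname{Re}z>0$, then (i) fails even for $f=0$. Both conditions hold when $V$ has only one pole.*

### 3.3 Nonuniqueness, sharpness and the interior problem

**Theorem 3.4.** *(A) Suppose that $\operatorname{Re}\nu_1(v_i)<b-\gamma$ for some $i$, as happens for every supercritical pole. Then the solutions in Theorem 3.1, and in Theorem 3.3 under (ii), belong to a family of distinct solutions with the same data. The family is parametrized by a ball of an infinite-dimensional space.*

*(B) Let $\rho>\frac n{n-2}$, $b=\beta$ and $V=\lambda/|x|$ with $\lambda>\lambda_*$. There are $\varphi\in C_c^\infty(\mathbb R^n_+)$ and $c>0$ such that every global solution with datum $\varepsilon\varphi$, $\varepsilon>0$, satisfies $\|u\|_\beta\ge c\,\varepsilon^{1/\rho}$. Thus Theorem 3.2 fails for these exponents.*

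**Theorem 3.5.** *Consider $\partial_tu=\Delta u+Vu+h(u)$ in $\mathbb R^n$, where $V$ is given by (1.4) with $|x-x^i|^{-2}$ in place of $|x-x^i|^{-1}$ and with $v_i\in C(\mathbb S^{n-1})$. Theorems 3.1–3.4 hold for this equation with $\beta=\frac2{\rho-1}$, $p=n/\beta$ and the notation of Section 4.7. The exponents $\frac{n-1}{n-2}$ and $\frac n{n-2}$ become $\frac n{n-2}$ and $\frac{n+2}{n-2}$, and $\lambda_*$ becomes $(n-2)^2/4$.*

## 4. Proofs

A sequence in $\mathcal M_\lambda$, or in a weighted $L^\infty$ space, is said to *converge weakly* if it is bounded and converges in distributions. A bounded linear operator between such spaces is *admissible* if:

- it commutes with translations in $t$;
- it preserves weak convergence;
- it is causal, that is, it preserves the property of vanishing for $t<t_0$.

Compositions and norm limits of admissible operators are admissible. A causal operator acts on $Y_T$ by truncating its output at time $T$, and truncation respects composition.

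We allow complex values in the linear theory. Since $\mathcal T_V$ is real, any right inverse $R$ of $I-\mathcal T_V$ yields a real one, namely $u\mapsto\frac12(Ru+\overline{R\bar u})$.

### 4.1 Linear and nonlinear estimates

**Lemma 4.1.** *Let $0<b<n-2$. The operators $\mathcal H:\mathcal M_{b+1}\to Y$ and $\mathcal T_W:Y\to Y$ are admissible, and*
$$\|\mathcal T_W\|\le C\|W\|_{L^{d,\infty}},\qquad\|u_L\|_b\le C\|u_0\|_{L^{n/b,\infty}}.$$
*If $b\le\beta$ and $u,\tilde u\in Y_T$ are real, then*
$$\|\mathcal H(h(u)-h(\tilde u))\|_{Y_T}\le CT^{\frac12(1-b/\beta)}\|u-\tilde u\|_b\big(\|u\|_b^{\rho-1}+\|\tilde u\|_b^{\rho-1}\big).\tag{4.1}$$
*When $b=\beta$, the power of $T$ is absent and $T=\infty$ is allowed.*

**Proof.** For $0<\alpha\le1$ and $t<T$,
$$g(x,t)\le CT^{(1-\alpha)/2}(|x|+|t|^{1/2})^{\alpha-n-1}.$$
By (2.1) and (2.2), the choice $\alpha=1$ gives the bounds for $\mathcal H$ and $\mathcal T_W$. The choice $\alpha=b/\beta$, $\lambda=b\rho$ gives (4.1).

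A dyadic decomposition shows that
$$\iint_{|y|+|s|^{1/2}>L}g(y,s)\,|f(x-y,t-s)|\,dy\,ds\le CL^{-b}\|f\|_{b+1}.\tag{4.2}$$
Since $g$ is locally integrable, $\mathcal H$ therefore preserves weak convergence. So does multiplication by $W$, because $b+1<\tau$.

Finally, normalize $u_0$ and put $\sigma=\tau/b<n/b$. The integral of $|u_0|^\sigma$ over a ball of radius $r$ is at most $Cr^{n-\tau}$. Hence $|u_L|\le Ct^{-b/2}$, which handles the cylinders with $t_0\ge2r^2$. For the other cylinders, Jensen's inequality gives
$$\int_{Q_r(x_0,t_0)}|u_L|^\sigma\le Cr\int_{\mathbb R^n_+}e^{-c|\mathbf y-x_0|^2/r^2}|u_0(\mathbf y)|^\sigma\,d\mathbf y\le Cr^{n+1-\tau}.\qquad\blacksquare$$

For $1\le s\le\infty$, define
$$[u]_s=\sup_{R>0,\ t_0\in\mathbb R}R^b\,\|u\|_{L^s(\{R<|x|<2R,\ |t-t_0|<R^2\})},$$
where the $L^s$ norm is taken with normalized measure. Then $[u]_1\le C\|u\|_b\le C'[u]_\infty$.

**Lemma 4.2.** *Let $|V|\le C/|x|$ and $0<b<n-2$. Then $\mathcal T_V$ is bounded for each norm $[\cdot]_s$, and $[\mathcal T_V^{n+2}u]_\infty\le C[u]_1$.*

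**Proof.** It suffices to show that $[\mathcal T_Vu]_{\tilde s}\le C[u]_s$ when $0\le\frac1s-\frac1{\tilde s}\le\frac1{n+2}$. Since $b<n-2$, summation over dyadic annuli gives
$$\int_{Q_R(0,t_0)}|Vu|\le CR^{n-b}[u]_1.\tag{4.3}$$
By scaling, we need only estimate $\mathcal T_Vu$ on $\{1<|x|<2,\ |t|<1\}$. The part of $Vu$ in $\{\frac12<|y|<4,\ |t'|<4\}$ is handled by Young's inequality, since $g\in L^\kappa_{\rm loc}$ for $\kappa<\frac{n+1}n$. On the complement, the kernel is at most $C(1+|y|+|t'|^{1/2})^{-n}$. By (4.3), that part contributes at most $C\sum_{j\ge0}2^{-jb}[u]_1$. $\blacksquare$

### 4.2 A right inverse for one pole

**Lemma 4.3.** *Suppose that $\operatorname{Re}\nu\ge0$, $\delta+\operatorname{Re}\nu>0$ and $\delta-\operatorname{Re}\nu\notin\{0,2,4,\dots\}$. There is an admissible operator*
$$\mathcal S_{\nu,\delta}:\ r^{-\delta-2}L^\infty\to r^{-\delta}L^\infty$$
*on $(0,\infty)\times\mathbb R$, compatible with parabolic dilations, such that $L_\nu\mathcal S_{\nu,\delta}F=F$.*

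**Proof.** If $\delta<\operatorname{Re}\nu$, set
$$\mathcal S_{\nu,\delta}F(r,t)=\int_0^\infty\!\!\int_0^\infty p_\nu(r,\varrho,s)F(\varrho,t-s)\,\varrho\,d\varrho\,ds.\tag{4.4}$$
The bound follows from (2.4) and (2.5).

Otherwise $\delta>\operatorname{Re}\nu$. Put $D=\partial_r+(\nu+1)/r$ and $D'=\partial_r-\nu/r$. Then $L_\nu=\partial_t-DD'$ and $L_{\nu+1}=\partial_t-D'D$, so
$$L_\nu D=DL_{\nu+1}.$$
The function
$$\tilde F(r,t)=-r^{-\nu-1}\int_r^\infty\varrho^{\nu+1}F(\varrho,t)\,d\varrho$$
satisfies $D\tilde F=F$ and $|\tilde F|\le Cr^{-\delta-1}$.

The pair $(\nu+1,\delta-1)$ satisfies the hypotheses, with $\delta-\operatorname{Re}\nu$ lowered by $2$. By induction we may define $\tilde w=\mathcal S_{\nu+1,\delta-1}\tilde F$, and $|\tilde w|\le Cr^{1-\delta}$. The interior gradient estimate on cylinders of radius $r/2$ gives $|\partial_r\tilde w|\le Cr^{-\delta}$. We set $\mathcal S_{\nu,\delta}F=D\tilde w$. Each operation used has the required continuity and invariance properties. $\blacksquare$

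**Proposition 4.4.** *Let $V=v(x/|x|)/|x|$, and let $b$ be regular for $v$. Then $I-\mathcal T_V$ has an admissible right inverse $R$ on $Y$. It commutes with parabolic dilations and with the orthogonal maps preserving $v$, and it is bounded for $[\cdot]_\infty$.*

**Proof.** Put $\delta=b-\gamma>0$. We first solve $w=\mathcal H(Vw+f)$ for $|f|\le|x|^{-b-1}$.

*Step 1: summing the modes.* Define
$$F_k(r,t)=r^{\gamma-1}\int_\Sigma f(r\omega,t)\psi_k(\omega)\,d\omega,\qquad w_k=\mathcal S_{\nu_k,\delta}F_k.$$
The dual of the trace inequality for $H^{3/4}(S)$, together with (2.3), gives
$$\sum_k\langle k\rangle^{-3/2}|F_k(r,t)|^2\le Cr^{-2\delta-4}.$$
We claim that
$$\sum_k\langle k\rangle^{3/2}|w_k(r,t)|^2\le Cr^{-2\delta}.\tag{4.5}$$
Lemma 4.3 handles the finitely many modes with $\operatorname{Re}\nu_k<\delta$. Let $\nu_*>\delta$ be the smallest of the remaining orders.

For $\nu\ge\nu_*$, put $J=\lfloor\nu-\nu_*\rfloor$. Sum the recurrence (2.5) over the orders $\nu_*+1,\dots,\nu_*+J$ and use monotonicity in the order. This gives $J(J+1)I_\nu(\zeta)\le2\zeta I_{\nu_*}(\zeta)$. Since also $I_\nu\le I_{\nu_*}$, we obtain
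$$(1+\nu)^{3/2}I_\nu(\zeta)\le C(1+\zeta)^{3/4}I_{\nu_*}(\zeta).$$
By (4.4) and Minkowski's inequality, the square root of the remaining sum in (4.5) is at most
$$C\int_0^\infty\!\!\int_0^\infty\Big(1+\frac{r\varrho}{2s}\Big)^{3/4}p_{\nu_*}(r,\varrho,s)\,\varrho^{-\delta-1}\,d\varrho\,ds.$$
This integral is homogeneous of degree $-\delta$ in $r$, so take $r=1$. The region $2s\ge\varrho$ is controlled by (2.4). In the region $2s<\varrho$, the integrand is at most
$$Cs^{-5/4}\varrho^{-\delta-3/4}e^{-(1-\varrho)^2/4s},$$
which is integrable there. This proves (4.5).

Set $U_k(r\omega,t)=r^{-\gamma}w_k(r,t)\psi_k(\omega)$ and $U=\sum U_k$. Then
$$\|U(r\,\cdot,t)\|_{H^{3/4}(S)}\le Cr^{-b}.$$
After multiplication by $r^b$, the series converges in $H^{5/8}(S)$ uniformly in $r$, $t$ and $f$. The trace $w$ of $U$ on $\mathbb R^d$ satisfies $[w]_2\le C$.

*Step 2: the integral equation.* Let $\varphi\in C_c^\infty((\mathbb R^n\setminus\{0\})\times\mathbb R)$ be even in $x_n$. Let $\Pi_k$ be the projection onto $\psi_k$ on each half-sphere. The equation $L_{\nu_k}w_k=F_k$ and the weak eigenvalue equation for $\psi_k$ give
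$$-\iint_{\mathbb R^n_+\times\mathbb R}U_k(\partial_t\varphi+\Delta\varphi)=\iint_{\mathbb R^d\times\mathbb R}\big(VU_k\varphi+f\,\Pi_k\varphi\big).$$
Since $\sum\Pi_k\varphi=\varphi$ in $H^1(S)$, summation yields
$$-\iint_{\mathbb R^n_+\times\mathbb R}U(\partial_t\varphi+\Delta\varphi)=\iint_{\mathbb R^d\times\mathbb R}(Vw+f)\varphi.\tag{4.6}$$
Cutting off an even test function radially near $|\mathbf x|=\varepsilon$ causes an error $O(\varepsilon^{n-2-b})$. Hence (4.6) also holds for test functions that do not vanish near the pole.

Put
$$\tilde U(\mathbf x,t)=\int_{-\infty}^t\!\int_{\mathbb R^d}G(\mathbf x,y,t-s)(Vw+f)(y,s)\,dy\,ds.$$
The integral of $G(\mathbf x,y,t-s)$ over $\{|\mathbf x|<R,\ |t-t_0|<R^2\}$ is at most
$$CR^{n+2}(R+|y|+|s-t_0|^{1/2})^{-n}.$$
By (4.3), $\tilde U$ converges absolutely almost everywhere, and the mean of $|\tilde U|$ on this cylinder is $O(R^{-b})$. The same bound holds for $|U|$. By (4.6), the even extension of $U-\tilde U$ is caloric in $\mathbb R^n\times\mathbb R$. Interior estimates, with $R\to\infty$, show that it vanishes.

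Now restrict to the cones $x_n=\varepsilon|x|$ and let $\varepsilon\to0$. The restrictions of $U$ tend to $w$ by the trace theorem. Those of $\tilde U$ tend to $\mathcal H(Vw+f)$ by dominated convergence. Thus $w=\mathcal H(Vw+f)$.

*Step 3: the operator.* Write $\mathcal T=\mathcal T_V$. Given $u\in Y$, apply the preceding steps to $f=V\mathcal T^{n+2}u$. By Lemma 4.2, $|f|\le C\|u\|_b|x|^{-b-1}$. We obtain $w=\mathcal Tw+\mathcal T^{n+3}u$. Iterating this identity $n+2$ times and using Lemma 4.2 again gives $[w]_\infty\le C\|u\|_b$. Therefore
$$Ru=\sum_{j=0}^{n+2}\mathcal T^ju+w$$
is bounded for both $\|\cdot\|_b$ and $[\cdot]_\infty$, and $(I-\mathcal T)Ru=u$.

Admissibility and dilation invariance follow from Lemma 4.3 and the uniform convergence in Step 1. An orthogonal map preserving $v$ preserves each eigenspace, and a single radial operator is used on that eigenspace. So $R$ commutes with the map. $\blacksquare$

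### 4.3 Many poles

Let $\mathcal A$ be the Banach algebra of admissible operators on $Y$. Let $\mathcal F$ be the set of products $AJB$, with $N$ arbitrary, in which:

- $B:Y\to L^\infty(\mathbb R)^N$ and $A:L^\infty(\mathbb R)^N\to Y$ are admissible;
- $J$ is convolution with a matrix having entries in $L^1(0,\infty)$.

Then $\mathcal F$ is a two-sided ideal of $\mathcal A$. We denote its closure by $\mathcal J$.

**Lemma 4.5.** *Let $W_1,W_2\in L^{d,\infty}$.*

*(i) If $W_1$ is bounded and compactly supported, then $\mathcal T_{W_1}\in\mathcal J$.*

*(ii) Suppose that $W_1,W_2$ vanish outside disjoint closed sets $\Omega_1,\Omega_2$, one of which is compact. Then $\mathcal T_{W_1}\mathcal T_{W_2}\in\mathcal J$.*

**Proof.** For $k\in C_c(\mathbb R^{2d}\times(0,\infty))$ and $W\in L^{d,\infty}$, the operator
$$u\mapsto\iint k(x,y,s)W(y)u(y,t-s)\,dy\,ds\tag{4.7}$$
lies in $\mathcal J$. Indeed, for kernels supported in a fixed compact set its norm is at most $C\sup|k|$. Moreover, $k$ is a uniform limit of sums of products $e(x)e'(y)(j*j')(s)$, with supports in a fixed compact set. Each such product gives an element of $\mathcal F$.

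Split $g=g^0+g^1+g^2$ into nonnegative parts, where:

- $g^0$ is supported in $\{|x|\le2L,\ t\le\varepsilon\}$;
- $g^1\in C_c(\mathbb R^d\times(0,\infty))$;
- $g^2$ vanishes for $|x|+|t|^{1/2}\le L$.

By (4.2), $|g^2*(Wu)|\le CL^{-b}\|u\|_b$. If $W$ has compact support and $L$ is large, summation over unit time intervals gives the better bound
$$|g^2*(Wu)|\le C(L+|x|)^{2-n}\|u\|_b\le CL^{b+2-n}|x|^{-b}\|u\|_b.\tag{4.8}$$

In (i), the part $g^2$ is small in operator norm by (4.8). The part $g^0$ has norm at most $\|g^0\|_{L^1}\|W_1\|_\infty\le C\sqrt\varepsilon$. The part $g^1$ is of the form (4.7).

In (ii), it suffices to show that $1_{\Omega_1}\mathcal T_{W_2}\in\mathcal J$. The part $g^2$ is small by (4.2) if $\Omega_1$ is compact, and by (4.8) if $\Omega_2$ is compact. For fixed $L$, the other two parts involve only a compact set of pairs $(x,y)\in\Omega_1\times\Omega_2$. On that set, $g^0(x-y,s)\to0$ uniformly as $\varepsilon\to0$. The part $g^1$ is $1_{\Omega_1}$ times an operator (4.7). $\blacksquare$

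**Proposition 4.6.** *Let $b$ be regular for the potential (1.4). There are $P\in\mathcal A$ and admissible operators $A,B$ as above such that*
$$(I-\mathcal T_V)P=I-AB,\tag{4.9}$$
*where $B$ ends with a convolution by an $L^1(0,\infty)$ matrix. Moreover, $I-\mathcal T_V$ has a causal right inverse on $Y_T$ for every finite $T$, with norm bounded for $T\le1$.*

**Proof.** We work in $\mathcal A/\mathcal J$. Let $a_i$ be the class of the operator with potential $V_i1_{\{|x-x^i|<\varepsilon\}}$. Let $a_i'$ be the class of the operator with potential $V_i1_{\{|x|>L\}}$, where $L>|x^i|$. By Lemma 4.5(i), these classes do not depend on $\varepsilon$ or $L$, and $\mathcal T_{V_i}$ has class $a_i+a_i'$.

Since $v_i$ is continuous, $V_i(x)-v_i(x/|x|)/|x|=o(1/|x|)$ at infinity. So $a_\infty=\sum a_i'$ is the class associated with $v_\infty(x/|x|)|x|^{-1}1_{\{|x|>1\}}$. Thus $\mathcal T_V$ has class $a_\infty+\sum a_i$, and $\sum\|a_i\|<\infty$.

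By Lemma 4.5(ii), the product of any two of the elements $a_\infty,a_1,a_2,\dots$ with distinct indices vanishes, and $a_ia_i'=a_i'a_i=0$. Proposition 4.4 shows that
$$(1-a_i)(1-a_i')=1-a_i-a_i'$$
is right invertible. Hence so is $1-a_i$. The same argument for $v_\infty(x/|x|)/|x|$, with the factors in the opposite order, shows that $1-a_\infty$ is right invertible.

Choose $l$ with $\sum_{i>l}\|a_i\|<1$. Then
$$1-a_\infty-\sum_ia_i=(1-a_\infty)\prod_{i\le l}(1-a_i)\,\Big(1-\sum_{i>l}a_i\Big)$$
is right invertible. Therefore $(I-\mathcal T_V)P_0=I-F-E$ for some $P_0\in\mathcal A$, $F\in\mathcal F$ and $\|E\|<1$. Multiplying on the right by $(I-E)^{-1}$ and absorbing $J$ into $B$ gives (4.9).

An admissible operator on $L^\infty(\mathbb R)$ is convolution with a finite measure on $[0,\infty)$. To see this, note that by translation invariance it maps $C_0(\mathbb R)$ to continuous functions. Evaluate at $t=0$, apply the Riesz representation theorem, and extend by weak continuity.

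It follows that $BA$ is convolution with an $L^1(0,\infty)$ matrix. The Volterra operator $M=I-BA$ is therefore causally invertible on $L^\infty(0,T)^N$ for every finite $T$. By (4.9), $R=P(I+AM^{-1}B)$ is the required right inverse. $\blacksquare$

### 4.4 Proof of Theorems 3.1 and 3.2

Let $R$ be a real right inverse of $I-\mathcal T_V$ on $Y_T$, and let $w\in Y_T$ be a real element of the kernel of $I-\mathcal T_V$. Every fixed point of
$$\Psi(u)=w+R\big(u_L+\mathcal Hh(u)\big)\tag{4.10}$$
solves (3.1). Suppose that $\|w\|_b+\|R\|\|u_L\|_b\le m$. By (4.1), $\Psi$ is a $\frac12$-contraction of the ball of radius $2m$ as soon as
$$\|R\|\,T^{\frac12(1-b/\beta)}m^{\rho-1}$$
is small enough. The fixed point is Lipschitz in $(u_0,w)$, and distinct $w$ give distinct solutions.

Take $w=0$ and the operator $R$ of Proposition 4.6. This proves Theorem 3.1: we choose $T$ small in (A) and $m$ small in (B). For $u_0\in H^1$, choose a regular $b\in(\gamma,\min\{\beta,n/2\})$. Then $2<n/b<\frac{2n}{n-2}$, so $u_0\in L^{n/b}$.

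For Theorem 3.2, let $R$ come from Proposition 4.4. If $W$ is small, then $R(I-\mathcal T_WR)^{-1}$ is a right inverse for the full potential on $Y_\infty$. This proves (A).

The first two statements of (B) follow from the invariance properties of $R$ and the uniqueness of the fixed point. For the third, note that $|\mathbf x|^{-\beta}$ is superharmonic, so the linear term of (1.5) is at most $\varepsilon|\mathbf x|^{-\beta}$. Also,
$$\int_{\mathbb R^d}|\mathbf x-y|^{2-n}|y|^{-\beta-1}\,dy\le C|\mathbf x|^{-\beta}.$$
Hence the same iteration converges in the norm $[\cdot]_\infty$, and (1.5) extends the bound to the half-space. $\blacksquare$

### 4.5 Proof of Theorem 3.3

Write $\mathcal T=\mathcal T_V$. For $\operatorname{Re}z\ge0$, causality and translation invariance associate a symbol with each admissible operator $K$. It is defined by
$$K\big(e^{zt}\xi1_{\{t<0\}}\big)=e^{zt}\widehat K(z)\xi\qquad\text{for }t<0.$$
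Symbols act between the spaces $X_z$ and $\mathbb C^N$, and they multiply under composition. The symbol of a convolution is its Laplace transform. In particular, $\widehat{\mathcal T}(z)\xi=g_z*(V\xi)$.

**(ii) implies (i).** Use (4.9), and let $M=I-BA$. For $\xi\in C_c(\mathbb R^d)$, put $C_\xi\theta=\theta(t)\xi(x)$. Then $N_\xi=B(I-\mathcal T)C_\xi$ is convolution with a column of $L^1(0,\infty)$ functions.

We claim that, for each $z$, the columns of $\widehat M(z)$ and the vectors $\widehat N_\xi(z)$ span $\mathbb C^N$. Otherwise, some row vector $e\ne0$ annihilates all of them. The functional $\ell=e\widehat B(z)$ on $X_z$ then satisfies
$$\ell\widehat A(z)=e\ne0,\qquad\ell\big(\xi-g_z*(V\xi)\big)=0\quad\text{for }\xi\in C_c(\mathbb R^d).$$
Since $B$ preserves weak convergence, $\ell$ is countably additive on indicators of bounded sets. So it has a density $\phi\in L^1_{\rm loc}$. By truncation, $\ell(\xi)=\int\phi\xi$ for every $\xi\in X_z$, and the integral converges absolutely. Fubini's theorem now gives $\phi=V(g_z*\phi)$, which contradicts (ii).

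We have $\widehat M(z)\to I$ as $|z|\to\infty$. By compactness, finitely many functions $\xi_1,\dots,\xi_{N'}$ suffice for all $z$. Put
$$\mathcal C\theta'=\sum_jC_{\xi_j}\theta'_j,\qquad\mathcal N=B(I-\mathcal T)\mathcal C.$$
The matrix $[M,\mathcal N]$ has entries in the algebra $\mathbb C\delta_0+L^1(0,\infty)$. The maximal ideal space of this algebra is $\{\operatorname{Re}z\ge0\}\cup\{\infty\}$, and the matrix has full rank at each point. Its maximal minors therefore generate the unit ideal. Cramer's rule gives matrices $M',\mathcal N'$ over the algebra with
$$MM'+\mathcal N\mathcal N'=I.$$
For $u\in Y$, set $\theta=M'Bu$, $\theta'=\mathcal N'Bu$ and
$$Ru=P\big(u+A\theta-(I-\mathcal T)\mathcal C\theta'\big)+\mathcal C\theta'.$$
By (4.9),
$$(I-\mathcal T)Ru=u+A(M\theta+\mathcal N\theta'-Bu)=u.$$
Thus $R$ is an admissible right inverse on $Y$. The contraction (4.10), with $u_L+\mathcal Hf$ in place of $u_L$, proves (i).

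**(i) implies (ii).** Let $\phi$ be a hidden state at $z$. By the closed graph theorem, $|\int\phi\xi|\le C\|\xi\|_{X_z}$.

*Case $\operatorname{Re}z>0$.* This part of the argument works for any $0<b=\beta<n-2$. The norm of $X_z$ is equivalent to
$$\sup_{x_0,r}\Big(r^{\tau-d}\min(1,r^{-2})\int_{B(x_0,r)}|\xi|^{\tau/b}\Big)^{b/\tau}.$$
Hence the Laplace transform $u\mapsto\int_0^\infty e^{-zt}u\,dt$ is bounded from $Y_\infty$ to $X_z$.

Take the Laplace transform of (3.1) and pair it with $\phi$. The terms $u$ and $\mathcal Tu$ cancel, and (4.1) gives
$$\Big|\int_{\mathbb R^n_+}u_0\Phi\Big|\le C\|u\|_\beta^\rho.\tag{4.11}$$
The boundary value of $\Phi$ is $g_z*\phi\ne0$. So there is a real $\varphi\in C_c^\infty(\mathbb R^n_+)$ with $\int\varphi\Phi\ne0$. For $u_0=\varepsilon\varphi$, (4.11) yields $\|u\|_\beta\ge c\,\varepsilon^{1/\rho}$. This contradicts (i), already with $f=0$.

*Case $\operatorname{Re}z=0$.* Let $f_0\in C_c(\mathbb R^d)$. Apply (i) with $u_0=0$ to the real and imaginary parts of $\varepsilon e^{zt}f_01_{\{t>0\}}$. Divide the solutions by $\varepsilon$ and take weak limits as $\varepsilon\to0$. We obtain $u\in Y_\infty$ with
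$$(I-\mathcal T)u=\mathcal H\big(e^{zt}f_01_{\{t>0\}}\big).$$
The means $\frac1T\int_0^Te^{-zs}u(x,t+s)\,ds$ are bounded in $Y$. Any weak limit as $T\to\infty$ has the form $e^{zt}\xi$, where $\xi\in X_z$ and
$$\xi-g_z*(V\xi)=g_z*f_0.$$
Pairing with $\phi$ gives $\int f_0\,(g_z*\phi)=0$. Since $f_0$ is arbitrary, $g_z*\phi=0$. Then $\phi=0$, a contradiction.

For one pole, Proposition 4.4 and the contraction (4.10) give (i) directly. $\blacksquare$

### 4.6 Proof of Theorem 3.4

**Part (A).** By Section 4.4, it suffices to show that $I-\mathcal T_V$ has an infinite-dimensional kernel in $Y_T$. We may assume that $i=1$ and $x^1=0$. Put $\nu=\nu_1(v_1)$ and $\delta=b-\gamma>\operatorname{Re}\nu$.

The function $k=r^\nu t^{-1-\nu}e^{-r^2/4t}1_{\{t>0\}}$ solves $L_\nu k=0$ for $r>0$ and $t\in\mathbb R$. Choose $0\ne\theta\in C_c^\infty(0,\infty)$ and an integer $j\ge\delta$. The time convolution $w_1=\theta^{(j)}*k$ is nonzero, and
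$$|w_1|\le Cr^{-\operatorname{Re}\nu}(1+|\log r|)\quad(r\le1),\qquad|w_1|\le Cr^{-2-2j}\quad(r\ge1).$$
Apply Step 2 of Proposition 4.4 to $U=r^{-\gamma}w_1\psi_1$, with $f=0$. Its trace $w$ satisfies $w=\mathcal T_{V_1}w$, and $w\ne0$ because $w$ determines $U$. Lemma 4.2, used with $b$ and with $b+\varepsilon$ for a small $\varepsilon>0$, gives $w\in Y_\infty$ and $|w|\le C|x|^{-b-\varepsilon}$.

Put $w^\lambda=\lambda^bw(\lambda x,\lambda^2t)$. As $\lambda\to\infty$, we have $\|w^\lambda1_{(0,T)}\|_b\to\|w\|_b>0$. For $i\ne1$,
$$|V_iw^\lambda|\le C_i\lambda^{-\varepsilon}\big(|x-x^i|^{-1}+|x|^{-1}\big)|x|^{-b},$$
so $\mathcal T_{V_i}w^\lambda\to0$ in $Y$. Since also $\|\mathcal T_{V_i}w^\lambda\|_b\le C\|v_i\|_\infty$, we may sum over $i$ and obtain $\mathcal T_{V-V_1}w^\lambda\to0$. For large $\lambda$, the truncation of
$$w^\lambda+R\,\mathcal T_{V-V_1}w^\lambda$$
is therefore a nonzero element of the kernel in $Y_T$. So is its real part or its imaginary part. The small time delays of this element also lie in the kernel. They are linearly independent, because their supports begin at different times.

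**Part (B).** Here $\beta<\gamma$, the order $\nu_1$ is imaginary, and $\psi_1$ is constant on $\Sigma$. Let $K_{\nu_1}$ be the Macdonald function, and put
$$\Phi=r^{-\gamma}K_{\nu_1}(r)\psi_1.$$
Then $\Delta\Phi=\Phi$, $\partial_n\Phi=V\Phi$ and $|\Phi|\le Cr^{-\gamma}e^{-r/2}$. The cutoff argument following (4.6) shows that these equations hold across the origin. Thus $\phi=V\Phi|_{\mathbb R^d}$ satisfies $\phi=V(g_1*\phi)$.

For $\xi\in X_1$ and $r\le1$, the integral of $|\phi\xi|$ over $\{r<|x|<2r\}$ is $O(r^{\gamma-\beta})$. These bounds are summable over dyadic $r$, and $\phi$ decays exponentially at infinity. Hence $\phi$ is a hidden state at $z=1$, and (4.11) gives the result. $\blacksquare$

### 4.7 Proof of Theorem 3.5

Take $d=n$, let $g$ be the heat kernel of $\mathbb R^n$, and put $u_L=e^{t\Delta}u_0$. Take $S=\Sigma=\mathbb S^{n-1}$ and $b+2<\tau<n$. Potentials now lie in $L^{n/2,\infty}\subset\mathcal M_2$, and sources lie in $\mathcal M_{b+2}$.

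The kernel in (2.2) has exponent $\alpha-n-2$. We still have $g\le C(|x|+|t|^{1/2})^{-n}$, so $\mathcal H$ now has order two. Lemma 4.1 holds with the factor $T^{1-b/\beta}$ in (4.1). The estimates (4.2), (4.3) and (4.8) are unchanged, with $\|f\|_{b+2}$ in (4.2). Lemma 4.2 holds for $|V|\le C|x|^{-2}$.

In Proposition 4.4, take $|f|\le|x|^{-b-2}$ and $F_k=r^\gamma\int_Sf\psi_k$. Then $\sum|F_k|^2\le Cr^{-2\delta-4}$, so (4.5) holds as before. No reflection or boundary trace is needed, and $w=U$. In Theorem 3.2(B), use
$$\int_{\mathbb R^n}|x-y|^{2-n}|y|^{-\beta-2}\,dy=C|x|^{-\beta}.$$
Sections 4.3–4.6 now apply, with potentials of degree $-2$ and with $\Phi=g_z*\phi$. Finally, $\beta>\gamma$ is equivalent to $\rho<\frac{n+2}{n-2}$, and $\beta<n-2$ is equivalent to $\rho>\frac n{n-2}$. $\blacksquare$
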